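# A short proof of the convergence theorem for model-free data-driven inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Hoffmann and Ortiz proved that slowly cooled thermalizations of approximate likelihood measures converge to the diagonal concentration of the true likelihood. Their result consists of four theorems with four separate proofs. We obtain all four, under their original hypotheses, from one integral identity and one passage to the limit. The argument also gives a necessary and sufficient replacement for their domination hypotheses. For the principal application, point data, we give a second short proof that needs no density and no change of variables.

## 1. The theorem and what is new

Let $Z=\mathbb R^{2N}$ carry a scalar product with norm $\|\cdot\|$. The *thermalization* of a measure $\mu$ on $Z\times Z$ is

$$
\mu_\beta=w_\beta\,\mu,\qquad w_\beta(y,z)=B_\beta^{-1}e^{-\beta\|y-z\|^2},\qquad B_\beta=\int_Z e^{-\beta\|u\|^2}du=\beta^{-N}B_1 .
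$$

Write $\nu(f)=\int f\,d\nu$. The notation $\nu_h\rightharpoonup\nu$ means that $\nu$ is finite, that $\nu_h$ is finite for large $h$, and that $\nu_h(f)\to\nu(f)$ for every bounded continuous $f$.

### 1.1 Statement

The paper [1] treats two settings. In both, $\mu=L(y,z)\,dy\,dz$ on $Z\times E$, where $E\subseteq Z$ is an affine subspace with direction space $E_0$. Fix $\beta_0>0$.

| | (R) Random loading | (D) Deterministic loading |
|---|---|---|
| $E$ and $dz$ | $E=Z$, Lebesgue measure | $\dim E=N$, Hausdorff measure $\mathcal H^N$ |
| Density | $L(y,z)$ | $L(y,z)=L_D(y)$ |
| Coordinates $p$ | $(\xi,\eta)\in Z\times Z$ | $(\xi,\eta,\zeta)\in E\times E_0^\perp\times E_0$ |
| $S_\lambda p$ | $\frac1{\sqrt2}(\xi+\eta/\lambda,\ \xi-\eta/\lambda)$ | $(\xi+\eta/\lambda,\ \xi-\zeta/\lambda)$ |
| Base point $x$ | $\xi/\sqrt2$ | $\xi$ |
| Weight $W(p)$ | $B_{\beta_0}^{-1}e^{-2\beta_0\lVert\eta\rVert^2}$ | $B_{\beta_0}^{-1}e^{-\beta_0(\lVert\eta\rVert^2+\lVert\zeta\rVert^2)}$ |
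| Limit density $\ell$ | some function $\hat L:Z\to\mathbb R$ | $L_D$ restricted to $E$ |

The hypotheses are as follows.

- **(i)** $L$ is nonnegative and locally integrable.
- **(ii)** $L(S_\lambda p)\to\ell(x)$ as $\lambda\to\infty$, for almost every $p$.
- **(iii)** The functions $W(p)L(S_\lambda p)$, for large $\lambda$, have a common integrable majorant.
- **(iv)** $\mu_h=(T_h)_\#\mu$ for Borel maps $T_h:Z\times Z\to Z\times Z$. In (D), $T_h(y,z)=(T_{D,h}(y),z)$.
- **(v)** $\beta_h\to\infty$, and with $\lambda_h=\sqrt{\beta_h/\beta_0}$ and $p_h'=S_{\lambda_h}^{-1}T_hS_{\lambda_h}p$, the following holds for every $p$. In (R), $T_hS_{\lambda_h}p\to(x,x)$ and $\eta_h'\to\eta$. In (D), $p_h'\to p$.
- **(vi)** The functions $[W(p)+W(p_h')]\,L(S_{\lambda_h}p)$, for large $h$, have a common integrable majorant.

The limit measure is defined by

$$
\mu_\infty(f)=\int_E f(x,x)\,\ell(x)\,dx. \tag{1}
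$$

**Theorem A** (Conti, Hoffmann and Ortiz [1]). *In both settings:*

*(a) Under (i)–(iii), $\mu_\beta\rightharpoonup\mu_\infty$ as $\beta\to\infty$.*

*(b) Under (i)–(vi), $\mu_{h,\beta_h}-\mu_{\beta_h}\rightharpoonup0$ and $\mu_{h,\beta_h}\rightharpoonup\mu_\infty$.*

Part (a) is Theorems 4.5 and 4.8 of [1], and part (b) is Theorems 5.1 and 5.5. Numbering and comparisons refer to the arXiv version.

### 1.2 Previous work

The only proof of Theorem A at full strength that I know is the original one. In each setting it changes variables and proves (a) by dominated convergence. It then changes variables again and treats the signed measure $\mu_{h,\beta_h}-\mu_{\beta_h}$, using the corresponding sum to establish finiteness.

The sequel [2] obtains convergence rates for deterministic loading. It works with differentiable sub-Gaussian densities and with data of controlled resolution, so it does not recover Theorem A. The paper [3] develops the numerical method.

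Rescaling followed by dominated convergence is the classical approximate-identity argument. It is used in [1], and I use it too. Section 3.2 shows that Theorem A itself contains dominated convergence.

### 1.3 What is new

The simplification rests on three observations.

1. **The two settings are one.** Both coordinate systems arise from the rescaled gap $v=\lambda(y-z)$ and a translation along $E$. Translation invariance therefore replaces the rotation in (R) and the splitting into three Hausdorff measures in (D).
2. **The limit of $\mu_{h,\beta_h}$ can be computed directly.** No comparison with $\mu_{\beta_h}$ is needed, and (a) becomes the special case $T_h=\mathrm{id}$.
3. **All integrands are then nonnegative.** One identity in $[0,\infty]$ gives finiteness and convergence together.

| | Proof in [1] | Proof here |
|---|---|---|
| Changes of variables in integrals | two kinds, each done twice | one, done once |
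| Dominated convergence arguments | 4 | 1 |
| Extensions from $C_c$ to $C_b$ | 4 | 0 |
| Domination used for $\mu_{h,\beta_h}\rightharpoonup\mu_\infty$ | (iii) and both terms of (vi) | one term of (vi) |
| Kernel | Gaussian | any continuous probability density |
| Dimension of $E$ | $N$ or $2N$ | arbitrary |

Section 2 is the complete proof of Theorem A. It uses only Tonelli's theorem, dominated convergence, and the behaviour of Lebesgue measure under affine maps.

The later sections are complements. Proposition 2 replaces domination by a necessary and sufficient condition. Theorem 3 proves the point-data results of [1, §§5.2 and 5.4] by a different method and removes one of their hypotheses.

## 2. The proof

Put $n=\dim Z$. Take:

- an affine subspace $E\subseteq Z$, with a Lebesgue measure of any normalization;
- a linear map $P:Z\to E_0$;
- a continuous probability density $k$ on $Z$;
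- a measure $\mu=L\,dy\,dz$ on $Z\times E$, with $L\ge0$ Lebesgue measurable;
- Borel maps $T_h:Z\times Z\to Z\times Z$ and positive numbers $\lambda_h\to\infty$.

Define

$$
k_h(y,z)=k(\lambda_h(y-z)),\qquad \nu_h=\lambda_h^n\,k_h\cdot(T_h)_\#\mu .
$$

On $E\times Z$, define the functions

$$
X_h(x,v)=\Big(x+\frac{v-Pv}{\lambda_h},\ x-\frac{Pv}{\lambda_h}\Big),\qquad
(y_h,z_h)=T_h(X_h),\qquad
\rho_h=k_h(y_h,z_h)\,L(X_h).
$$

The two components of $X_h$ differ by $v/\lambda_h$.

**Theorem 1.** *Suppose that:*

**(H1)** *There is $\ell:E\to\mathbb R$ such that, for almost every $(x,v)$,*

$$
L(X_h)\to\ell(x),\qquad (y_h,z_h)\to(x,x),\qquad \lambda_h(y_h-z_h)\to v .
$$

**(H2)** *The functions $\rho_h$, for large $h$, have a common integrable majorant.*

*Then $\ell\in L^1(E)$ and $\nu_h\rightharpoonup\mu_\infty$, with $\mu_\infty$ given by (1).*

*Proof.* Let $F\ge0$ be measurable on $Z\times E$. Substitute $y=z+v/\lambda_h$ at fixed $z$, exchange the integrals by Tonelli's theorem, and translate $z=x-Pv/\lambda_h$ at fixed $v$. This gives

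$$
\lambda_h^n\int_E\!\int_Z F(y,z)\,dy\,dz
=\int_Z\!\int_E F\Big(z+\frac v{\lambda_h},z\Big)dz\,dv
=\int_Z\!\int_E F(X_h)\,dx\,dv .
$$

Let $f\ge0$ be bounded and continuous, and take $F=((fk_h)\circ T_h)\,L$. By the definition of a push-forward, the left side is $\nu_h(f)$. Hence

$$
\nu_h(f)=\iint f(y_h,z_h)\,\rho_h\,dx\,dv . \tag{2}
$$

By (H1) and the continuity of $f$ and $k$, the integrand tends to $f(x,x)k(v)\ell(x)$ almost everywhere. By (H2), the integrals are eventually finite and dominated convergence applies. Since $\int k=1$,

$$
\nu_h(f)\longrightarrow\iint f(x,x)\,k(v)\,\ell(x)\,dx\,dv=\int_E f(x,x)\,\ell(x)\,dx<\infty .
$$

The last equality is Tonelli's theorem, which for $f=1$ also shows that $\ell$ is measurable and integrable. A general $f$ is the difference of its positive and negative parts. ∎

*Proof of Theorem A.* Take $k(v)=B_{\beta_0}^{-1}e^{-\beta_0\|v\|^2}$. For $\beta_h=\beta_0\lambda_h^2$ we have $\lambda_h^nk_h=w_{\beta_h}$, so $\nu_h=\mu_{h,\beta_h}$. Rename the coordinates as follows.

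| | $P$ | $x$ | $v$ |
|---|---|---|---|
| (R) | $\frac12\,\mathrm{id}$ | $\xi/\sqrt2$ | $\sqrt2\,\eta$ |
| (D) | orthogonal projection onto $E_0$ | $\xi$ | $\eta+\zeta$ |

In both rows, $S_{\lambda_h}p=X_h(x,v)$ and $W(p)=k(v)$. The map $p\mapsto(x,v)$ is an affine bijection, so it preserves null sets and integrability.

Let $(x_h',v_h')$ correspond to $p_h'$. Then $(y_h,z_h)=X_h(x_h',v_h')$, and therefore

$$
\lambda_h(y_h-z_h)=v_h',\qquad \rho_h=W(p_h')\,L(S_{\lambda_h}p).
$$

(a) Take any sequence $\beta_h\to\infty$ and $T_h=\mathrm{id}$, so that $p_h'=p$. Then (ii) gives (H1) and (iii) gives (H2). Thus $\mu_{\beta_h}\rightharpoonup\mu_\infty$ along every such sequence, which is (a).

(b) Hypothesis (v) gives $v_h'\to v$. It also gives $(y_h,z_h)\to(x,x)$: this is assumed in (R), and follows from $(x_h',v_h')\to(x,v)$ in (D). Together with (ii), this is (H1). Hypothesis (vi) gives (H2). Thus $\mu_{h,\beta_h}\rightharpoonup\mu_\infty$, and subtracting (a) gives $\mu_{h,\beta_h}-\mu_{\beta_h}\rightharpoonup0$. ∎

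If $\mu_\infty\ne0$, the expectations $\mu_{h,\beta_h}(f)/\mu_{h,\beta_h}(1)$ therefore converge to $\mu_\infty(f)/\mu_\infty(1)$.

*Remark on (ii).* In setting (D), [1] writes "for a.e. $\xi$ and a.e. $\eta$". Reading these quantifiers successively makes no difference. In that reading, $\ell(x)=\int k(v)\limsup_h L(X_h(x,v))\,dv$ for almost every $x$, so $\ell$ is measurable. The set where $L(X_h)\not\to\ell(x)$ is then measurable, and it is null by Tonelli's theorem.

## 3. Two complements

### 3.1 The exact replacement for domination

Identity (2) uses neither (H1) nor (H2). Combining it with Scheffé's argument [4] shows that the only role of domination is to exclude excess mass.

**Proposition 2.** *Assume (H1) and $\ell\in L^1(E)$. Then $\nu_h\rightharpoonup\mu_\infty$ if and only if $\limsup_h\nu_h(1)\le\mu_\infty(1)$.*

*Proof.* Necessity follows by testing with $f=1$. For sufficiency put $\rho=k(v)\ell(x)$. By (2),

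$$
\iint|\rho_h-\rho|=\nu_h(1)-\mu_\infty(1)+2\iint(\rho-\rho_h)_+ .
$$

The last integrand is at most $\rho$ and tends to zero almost everywhere. Hence $\rho_h\to\rho$ in $L^1$. For bounded continuous $f\ge0$, (2) now gives

$$
|\nu_h(f)-\mu_\infty(f)|\le\|f\|_\infty\iint|\rho_h-\rho|+\iint|f(y_h,z_h)-f(x,x)|\,\rho .
$$

The second term tends to zero by dominated convergence. ∎

### 3.2 Theorem A contains dominated convergence

Let $0\le u_j\le G\in L^1(\mathbb R^N)$ be measurable, with $u_j\to u$ almost everywhere. We deduce $\int u_j\to\int u$ from Theorem A(a).

Use setting (D) with the Euclidean norm and $E=\mathbb R^N\times\{0\}$. Put $r_j=1/j!$ and

$$
L_D(\xi+\eta)=
\begin{cases}
u(\xi), & \eta=0,\\
u_j(\xi), & r_{j+1}<\|\eta\|\le r_j,\quad j\ge1,\\
0, & \|\eta\|>1.
\end{cases}
$$

Hypotheses (i)–(iii) hold, with majorant $W(p)G(\xi)$. Let $\Gamma$ be a random vector with density $\pi^{-N/2}e^{-\|\eta\|^2}$. Then

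$$
\mu_\beta(1)=\sum_i q_i(\beta)\int u_i,\qquad q_i(\beta)=\Pr\big(\sqrt\beta\,r_{i+1}<\|\Gamma\|\le\sqrt\beta\,r_i\big).
$$

For $\beta_j=1/(r_jr_{j+1})$, the interval defining $q_j(\beta_j)$ has endpoints $(j+1)^{-1/2}$ and $(j+1)^{1/2}$. So $q_j(\beta_j)\to1$, and

$$
\Big|\mu_{\beta_j}(1)-\int u_j\Big|\le\big(1-q_j(\beta_j)\big)\int G\longrightarrow0 .
$$

Theorem A(a) gives $\mu_{\beta_j}(1)\to\int u$, as required. Thus every proof of Theorem A at full strength also yields dominated convergence on $\mathbb R^N$.

## 4. Point data without densities

To apply Theorem A to point data, [1, §§5.2 and 5.4] verifies (v) and (vi) separately in each setting, under an extra integrability assumption. This can be bypassed, because the effect of moving the data slightly is bounded by that of changing the temperature slightly.

**Theorem 3.** *Let $\mu$ be any nonnegative Radon measure on $Z\times Z$ such that $\mu_\beta\rightharpoonup\mu_\infty$ for some $\mu_\infty$. Let $\beta_h\to\infty$ and $\varepsilon_h\to0$. Suppose that the Borel maps $T_h:(y,z)\mapsto(y',z')$ satisfy*

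$$
\|y'-y\|+\|z'-z\|\le\varepsilon_h\big(\beta_h^{-1/2}+\|y-z\|\big). \tag{3}
$$

*Then $\mu_h=(T_h)_\#\mu$ satisfies $\mu_{h,\beta_h}\rightharpoonup\mu_\infty$.*

*Proof.* First let $f=e^\varphi$, where $\varphi$ is bounded and $C$-Lipschitz for the norm $\|y\|+\|z\|$. Drop the index from $\beta_h$, $\varepsilon_h$ and $T_h$, and put $t=2(C+3)\varepsilon$. Take $h$ so large that $\beta\ge1$ and $t<1$.

Set $s=\sqrt\beta\,\|y-z\|$ and $s'=\sqrt\beta\,\|y'-z'\|$. By (3),

$$
|\varphi\circ T-\varphi|\le C\varepsilon(1+s),\qquad |s'-s|\le\varepsilon(1+s),\qquad |s'^2-s^2|\le3\varepsilon(1+s)^2 .
$$

Now $fw_\beta=B_1^{-1}\beta^Ne^{\varphi-s^2}$. Composing with $T$ changes the exponent by at most $(C+3)\varepsilon(1+s)^2\le t(1+s^2)$. Integrating against $\mu$ gives

$$
\frac{e^{-t}}{(1+t)^N}\,\mu_{(1+t)\beta}(f)\ \le\ \mu_{h,\beta}(f)\ \le\ \frac{e^{t}}{(1-t)^N}\,\mu_{(1-t)\beta}(f).
$$

Both bounds tend to $\mu_\infty(f)$. The case $f=1$ shows that $\mu_{h,\beta_h}$ is eventually finite.

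Every bounded Lipschitz function is such an $e^\varphi$ minus a constant, so convergence holds for all bounded Lipschitz functions. A bounded continuous $f$ is the increasing limit of the bounded Lipschitz functions $a\mapsto\inf_b\{f(b)+j\,\mathrm{dist}(a,b)\}$. Hence $\liminf_h\mu_{h,\beta_h}(f)\ge\mu_\infty(f)$. Applying this also to $-f$ finishes the proof. ∎

**The point-data results of [1].** There, $T_h$ in (R), or $T_{D,h}$ in (D), sends each cell of a partition to a data point in that cell. The cells have diameter at most $\delta_h$, and $\beta_h\delta_h^2\to0$. So (3) holds with $\varepsilon_h=\sqrt{2\beta_h}\,\delta_h$. Theorem A(a) and Theorem 3 then give convergence in both settings.

The verification in [1] also assumes that $\hat g(\xi)=\sup_\eta L(S_1p)$ is integrable. We do not need this, and it is a real restriction. In (R), with the Euclidean norm, consider

$$
L(y,z)=e^{-(|y_1|^2+|z_2|^2)/2},\qquad y=(y_1,y_2),\quad z=(z_1,z_2).
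$$

This is one of the sliding Gaussians of [1, Example 4.6]. It satisfies (i)–(iii) with $\beta_0=1$, since it is continuous and $L(S_\lambda p)\le e^{-|\xi|^2/8+|\eta|^2/4}$ for $\lambda\ge1$. But the choice $\eta=(-\xi_1,\xi_2)$ shows that $\hat g\equiv1$.

For deterministic loading, Theorem 3 overlaps with the quantitative estimate in [2, Theorem 1.2], which also allows errors in the weights. The contribution here is the short two-sided comparison, valid for every measure that has a diagonal concentration.

**Sharpness of the cooling condition.** Suppose $\mu_\infty\ne0$. Let $T_h$ fix $z$ and move $y$ a distance $\delta_h$ directly away from $z$, using a fixed direction when $y=z$. Then

$$
\mu_{h,\beta_h}(1)\le e^{-\beta_h\delta_h^2}\,\mu_{\beta_h}(1),
$$

so convergence forces $\beta_h\delta_h^2\to0$. Combined with Theorem 3, this shows that $\mu_{h,\beta_h}\rightharpoonup\mu_\infty$ holds for all Borel maps of displacement at most $\delta_h$ if and only if $\beta_h\delta_h^2\to0$.
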